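\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SLSL}{\mathrm{SL}_2\times\mathrm{SL}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Rationality for biforms]{An elementary proof of Ma's rationality theorem for biforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14E08, 14H50}
\keywords{$\SLSL$-representation, rationality problem, moment map, Wronskian}

\begin{abstract}
Ma proved that curves of bidegree $(a,b)$ on $\proj^1\times\proj^1$ have a rational quotient by $\SLSL$
if $a\ne b$ and $ab$ is even.
We give a short proof that needs no rationality theorem for binary forms.
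\end{abstract}

\maketitle


\section{Introduction}\label{sec: intro}

The purpose of this note is to derive a theorem of Ma directly from the slice method and the no-name lemma.
Let $V_d$ be the $\SL_2$-representation of binary forms of degree $d$, and let $V_{a,b}=V_a\otimes V_b$.
The projective space $\proj V_{a,b}$ parametrizes the curves of bidegree $(a,b)$ on $\proj^1\times\proj^1$.
Shepherd-Barron showed that its quotient by $\SLSL$ is rational for $a=3$ and even $b$ \cite{SB1},
and for $a=1$ and even $b\geq10$ \cite{SB2}.
Ma extended these results as follows.

\begin{theorem}[Ma \cite{Ma}]\label{main}
Let $a<b$ be positive integers with $ab$ even. Then $\proj V_{a,b}/\SLSL$ is rational.
\end{theorem}

For $a=0$ the same statement is the theorem of Katsylo and Bogomolov on binary forms
\cite{Ka1}, \cite{Ka2}, \cite{B-K}, which is quoted in \cite{Ma} and which we neither use nor reprove.
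Ma reduces most bidegrees to that theorem and to Katsylo's theorem on reducible representations \cite{Ka3}.
He covers the others by the two results of Shepherd-Barron and by five separate arguments,
for $(2,3)$, $(2,4)$, $(1,4)$, $(1,6)$ and $(1,8)$.

Our proof uses none of these theorems, and its only special bidegree is $(1,2)$, where the quotient is a point.
We reduce everything to linear representations of the normalizer $N$ of a maximal torus of $\PGL_2$,
for which rationality takes a few lines.
The reduction depends on parity.
\begin{itemize}
\item If $a+b$ is odd, $V_{a,b}$ is symplectic.
The moment map cuts one factor of the group down to $N$, and a second covariant removes the other factor.
The resulting six equations are linear in half of the coefficients,
so we are left with a bundle of affine spaces over a representation of $N$.
\item If $a$ and $b$ are even, Ma's fibration over a Grassmannian splits the quotient into two factors.
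One is rational, and the other becomes rational after multiplication by $\proj^2$.
\end{itemize}

Several ideas are borrowed.
Slicing by a quadratic covariant and solving the equations linearly goes back to the work on binary forms cited above.
Slices from $\PGL_2$ to $N$ are applied to Grassmannians of pencils, which correspond to $a=1$,
by Bogomolov, Petrov and Tschinkel \cite[\S 7]{BPT}.
The two fibrations in \S\ref{ssec: even} come from \cite[\S 2.1]{Ma}.
The main new ingredient is the second covariant \eqref{eqn: Phi},
which treats the bidegrees of mixed parity simultaneously.

In \S\ref{sec: N} we study quotients by $N$.
Theorem \ref{main} is proved for odd $a+b$ in \S\ref{sec: moment}, and for even $a$, $b$ in \S\ref{sec: Grass}.
The ground field is $\C$.
We write $\sim$ for birational equivalence and $Z/G$ for any model of the field $\C(Z)^G$.


\section{Normalizer of a torus}\label{sec: N}

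We recall the two standard tools in \S\ref{ssec: tools} and apply them to $N$ in \S\ref{ssec: N}.

\subsection{Standard tools}\label{ssec: tools}

Let a linear algebraic group $G$ act on an irreducible variety $Z$.
The action is \textit{almost free} if a general point has trivial stabilizer.

\smallskip\noindent
\textit{Slice method} (\cite[Theorem 3.1]{CS}).
Let $\pi\colon Z\to Z'$ be an equivariant morphism, and let $z\in Z'$ be a point with dense orbit and stabilizer $G_z$.
If $\pi^{-1}(z)$ is nonempty and irreducible, then $Z/G\sim\pi^{-1}(z)/G_z$.

\smallskip\noindent
\textit{No-name lemma} (\cite[\S 3]{CS}, \cite[Lemma 3]{RV}).
If the action is almost free, then a $G$-linearized vector bundle $\mathcal{E}\to Z$ of rank $r$ is isomorphic,
over an invariant dense open set, to the bundle $Z\times\C^r$ with $G$ acting trivially on $\C^r$.
In particular, $\mathcal{E}/G\sim\C^r\times(Z/G)$ and $\proj\mathcal{E}/G\sim\proj^{r-1}\times(Z/G)$.

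\subsection{Quotients by $N$}\label{ssec: N}

The point $[xy]\in\proj V_2$ has a dense $\PGL_2$-orbit.
Its stabilizer $N$ is generated by the torus $T$ of the elements
\begin{equation*}
\tau_t\colon(x,y)\mapsto(t^{1/2}x,\ t^{-1/2}y),\qquad t\in\C^{\times},
\end{equation*}
and by the involution $w$ exchanging $x$ and $y$, which inverts $T$.
A vector has \textit{weight} $k$ if $\tau_t$ multiplies it by $t^k$.

\begin{lemma}\label{linear}
Let $R$ be a representation of $N$ in which the weight $1$ occurs. Then $R/N$ is rational.
If some weight $k>1$ also occurs, then $N$ acts on $R$ almost freely.
\end{lemma}

\begin{proof}
A nonzero vector $r$ of weight $k>0$ spans with $wr$ a direct summand $R_k\simeq\C^2$ of $R$, on which
\begin{equation*}
\tau_t(\alpha,\beta)=(t^k\alpha,\ t^{-k}\beta),\qquad w(\alpha,\beta)=(\beta,\alpha).
\end{equation*}
The point $[1,1]\in\proj R_1$ has a dense orbit and stabilizer $K=\langle\tau_{-1},w\rangle\simeq(\Z/2\Z)^2$.
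The slice method for the projection $R\dashrightarrow\proj R_1$ gives $R/N\sim R'/K$, where $R'\subset R$ is a hyperplane.
In coordinates that diagonalize $K$, the field $\C(R')^K$ is generated by the invariant Laurent monomials.
These form a free abelian group, so $R'/K$ is rational.

Finally, a point $(\alpha,\beta;\alpha',\beta')$ of $R_1\oplus R_k$ has trivial stabilizer
whenever $\alpha\beta\ne0$ and $\alpha'\beta^k\ne\beta'\alpha^k$.
\end{proof}

Let $\Gr(k,W)$ denote the Grassmannian of $k$-dimensional subspaces of $W$.

\begin{lemma}\label{level two}
Let $W$ be a representation of $\PGL_2$ such that the action on $Z=\Gr(k,W)$ is almost free.
Suppose that some $U\in Z$ is fixed by $N$ but not by $\PGL_2$.
Then $\proj^2\times(Z/\PGL_2)$ is rational.
\end{lemma}

\begin{proof}
The no-name lemma and the slice method give
\begin{equation*}
\proj^2\times(Z/\PGL_2)\sim(\proj V_2\times Z)/\PGL_2\sim Z/N.
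\end{equation*}
Choose an $N$-invariant complement $U'$ of $U$ in $W$.
Taking graphs embeds the $N$-representation $R=\Hom(U,U')$ equivariantly as an open set of $Z$.
As the tangent space of $Z$ at $U$, it contains the tangent space $\mathfrak{sl}_2/\mathrm{Lie}(T)$ of the orbit,
whose weights are $\pm1$.
So $Z/N\sim R/N$ is rational by Lemma \ref{linear}.
\end{proof}


\section{Moment map}\label{sec: moment}

This section proves Theorem \ref{main} when $a+b$ is odd.
We drop the condition $a<b$, so that by symmetry we may assume
\begin{equation*}
a=2m+1,\qquad b=2n,\qquad m\geq0,\quad n\geq1.
\end{equation*}
For $(a,b)=(1,2)$ the quotient is $\Gr(2,V_2)/\PGL_2\sim\proj V_2/\PGL_2$, a point.
From now on let $(a,b)\ne(1,2)$.

We write elements of $V=V_{a,b}$ as forms of degree $a$ in $X,Y$ and degree $b$ in $x,y$.
Let $\C^{\times}$ act on $V$ by scalar multiplication.
Since $a$ is odd, this and the first $\SL_2$ combine to an action of $\GL_2=(\C^{\times}\times\SL_2)/\{\pm(1,1)\}$.
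Since $b$ is even, the second $\SL_2$ acts through $\PGL_2$. Thus
\begin{equation}\label{eqn: affine}
\proj V/\SLSL\sim V/(\GL_2\times\PGL_2).
\end{equation}
We replace $\PGL_2$ by $N$ in \S\ref{ssec: first}, and remove $\GL_2$ in \S\ref{ssec: second}.

\subsection{The first slice}\label{ssec: first}

The invariant bilinear form is alternating on $V_a$ and symmetric on $V_b$.
Their product is an $\SLSL$-invariant symplectic form $\omega$ on $V$.
It pairs a monomial $X^iY^jx^ky^l$ nontrivially with $X^jY^ix^ly^k$ and with no other monomial.
For $\xi$ in the Lie algebra, $\omega(\xi F,F')$ is symmetric in $F$ and $F'$.
The two factors of $\SLSL$ have the moment maps
\begin{equation*}
\mu_1,\mu_2\colon V\to\mathfrak{sl}_2^{\vee}\simeq V_2,\qquad \mu_i(F)(\xi)=\omega(\xi F,F),
\end{equation*}
where $\xi$ runs over the $i$-th copy of $\mathfrak{sl}_2$.
Each $\mu_i$ is equivariant for its own factor and invariant under the other.
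We view $\mu_1(F)$ as a quadratic form in $X,Y$, and $\mu_2(F)$ as one in $x,y$.
The line $\C xy$ is the annihilator of $e=x\partial_y$ and $f=y\partial_x$, and similarly for $\C XY$.

Decompose $V=A\oplus B$, where $A$ (resp.~$B$) is spanned by the monomials whose exponent of $x$ is even (resp.~odd).
The two summands are $\omega$-orthogonal and $\GL_2\times N$-invariant, and both $e$ and $f$ map each summand into the other.
For $u\in A$, $v\in B$ and $\xi\in\{e,f\}$ we therefore have $\omega(\xi(u+v),u+v)=2\omega(\xi v,u)$. Hence
\begin{equation*}
S:=\mu_2^{-1}(\C xy)=\{\,u+v\in A\oplus B \mid \omega(ev,u)=\omega(fv,u)=0\,\}.
\end{equation*}
Note that $\dim B=(a+1)n\geq4$.

\begin{lemma}\label{first slice}
The variety $S$ is irreducible, and
\begin{equation*}
V/(\GL_2\times\PGL_2)\sim S/(\GL_2\times N).
\end{equation*}
\end{lemma}

\begin{proof}
Every monomial in $B$ is divisible by $xy$.
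So if $0\ne v\in B$ has degree $d$ in $x$, then $ev,fv\in A$ have degrees $d+1$ and $d-1$ in $x$,
and are linearly independent.
As $\omega$ is nondegenerate on $A$, it follows that $S\setminus A$ is a vector bundle over $B\setminus\{0\}$.
Every component of $S$ has codimension at most $2$ in $V$, so none lies in $A$. Thus $S$ is irreducible.

The map $\mu_2$ does not vanish at $X^ax^b+Y^ay^b\in S$,
where its value on $x\partial_x-y\partial_y$ is $2b\,\omega(X^ax^b,Y^ay^b)$.
Hence the fiber of $V\setminus\mu_2^{-1}(0)\to\proj V_2$ over $[xy]$ is a dense open set of $S$,
and the slice method applies.
\end{proof}

\subsection{The second slice}\label{ssec: second}

For $v\in B$ put $q_v=\mu_1(v)$, and let $\Delta(v)$ be the discriminant of $q_v$.
They are homogeneous in $v$ of degrees $2$ and $4$.
Consider the $\SL_2\times N$-representation
\begin{equation*}
M=\langle X,Y\rangle\otimes\langle x^b,y^b\rangle.
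\end{equation*}
Multiplication by $q_v^m$ maps $M$ into $A$.
Let $B^{\circ}\subset B$ be the set of $v$ such that $\Delta(v)\ne0$ and $ev$, $fv$ are linearly independent modulo $q_v^mM$.
It is open, and it is $\GL_2\times N$-invariant because $N$ preserves $\langle e,f\rangle$.

\begin{lemma}\label{nonempty}
The form $v=X^ax^{b-1}y+Y^axy^{b-1}$ belongs to $B^{\circ}$.
\end{lemma}

\begin{proof}
Since $(a,b)\ne(1,2)$, the monomials $X\partial_Yv$ and $Y\partial_Xv$ are $\omega$-orthogonal to $v$.
The value of $\mu_1(v)$ on $X\partial_X-Y\partial_Y$ is $2a\,\omega(X^ax^{b-1}y,Y^axy^{b-1})\ne0$.
So $q_v$ is a nonzero multiple of $XY$, and $q_v^mM=(XY)^mM$ is spanned by monomials. We have
\begin{equation*}
ev=(b-1)Y^ax^2y^{b-2}+X^ax^b,\qquad fv=(b-1)X^ax^{b-2}y^2+Y^ay^b.
\end{equation*}
These four monomials are distinct.
Again because $(a,b)\ne(1,2)$, the first monomial of each sum lies outside $(XY)^mM$.
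\end{proof}

Let $S^{\circ}\to B^{\circ}$ be the part of $S$ over $B^{\circ}$, a vector bundle.
Write $a=4k+\varepsilon$ with $\varepsilon=\pm1$, and define
\begin{equation}\label{eqn: Phi}
\Phi\colon S^{\circ}\to M^{\vee},\qquad \Phi(u+v)(p)=\Delta(v)^{-k}\,\omega(q_v^m\,p,\ u)\quad(p\in M).
\end{equation}
This map is linear on each fiber of $S^{\circ}\to B^{\circ}$.
It is also surjective on each fiber, because $ev$, $fv$ and $q_v^mM$ span a $6$-dimensional subspace of $A$.

Moreover, $\Phi$ is $\SL_2\times N$-equivariant and homogeneous of degree $2m+1-4k=\varepsilon$.
So it is $\GL_2\times N$-equivariant if we let $\lambda\in\C^{\times}$ act on $M^{\vee}$ by $\lambda^{\varepsilon}$.
Regard $M^{\vee}$ as a space of $2\times2$ matrices.
Since $\varepsilon=\pm1$, the group $\GL_2$ acts simply transitively on the invertible ones.
Take the invertible element $\phi$ given by
\begin{equation*}
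\phi(Xy^b)=\phi(Yx^b)=1,\qquad \phi(Xx^b)=\phi(Yy^b)=0.
\end{equation*}
Its stabilizer $N'\subset\GL_2\times N$ projects isomorphically onto $N$.
The fiber $\Phi^{-1}(\phi)$ is a dense open set of $\proj\mathcal{F}$,
where $\mathcal{F}=\Phi^{-1}(\C\phi)$ is an $N'$-linearized vector bundle over $B^{\circ}$ of rank $\dim A-5$.
By the slice method,
\begin{equation}\label{eqn: second slice}
S/(\GL_2\times N)\sim\proj\mathcal{F}/N'.
\end{equation}

It remains to look at $B$ as a linear representation of $N'\simeq N$.
The element of $N'$ over $\tau_t$ acts by
\begin{equation*}
(X,Y;\ x,y)\mapsto(t^nX,\ t^{-n}Y;\ t^{1/2}x,\ t^{-1/2}y).
\end{equation*}
The monomials $X^{m+1}Y^mxy^{b-1}$ and $X^ax^{b-1}y$ of $B$ thus have weights $1$ and $(a+1)n-1>1$.
By Lemma \ref{linear}, $N'$ acts on $B$ almost freely and $B/N'$ is rational.
Now \eqref{eqn: affine}, Lemma \ref{first slice}, \eqref{eqn: second slice} and the no-name lemma give
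\begin{equation*}
\proj V_{a,b}/\SLSL\sim\proj^{\dim A-6}\times(B/N').
\end{equation*}
This proves Theorem \ref{main} for odd $a+b$.


\section{Grassmannians}\label{sec: Grass}

We check almost-freeness on Grassmannians in \S\ref{ssec: Wronskian},
and finish the proof of Theorem \ref{main} in \S\ref{ssec: even}.

\subsection{The Wronskian}\label{ssec: Wronskian}

The finiteness of the Wronski map, which we use next, is well known (cf.~\cite{EH}).

\begin{lemma}\label{almost free}
If $D=k(d+1-k)\geq5$, then $\PGL_2$ acts on $\Gr(k,V_d)$ almost freely.
\end{lemma}

\begin{proof}
The Wronskian
\begin{equation*}
g_1\wedge\dots\wedge g_k\mapsto\det\bigl(\partial_x^{k-j}\partial_y^{j-1}g_i\bigr)_{1\leq i,j\leq k}
\end{equation*}
is an $\SL_2$-equivariant linear map $\bigwedge^kV_d\to V_D$, and it does not vanish on linearly independent forms.
It therefore defines an equivariant morphism $\Gr(k,V_d)\to\proj V_D$
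that pulls $\mathcal{O}(1)$ back to the ample Pl\"ucker bundle.
This morphism is finite, and it is surjective because both sides have dimension $D$.
The lemma follows, since a general set of $D\geq5$ points of $\proj^1$ has trivial stabilizer in $\PGL_2$.
\end{proof}

\subsection{The case of even $a$ and $b$}\label{ssec: even}

Let $2\leq a<b$ both be even, so that $V_a$ and $V_b$ are representations of $\PGL_2$. We set
\begin{equation*}
C_a=\proj(V_a^{\oplus a+1})/\PGL_2.
\end{equation*}

\begin{lemma}\label{Ca}
The variety $C_a$ is rational of dimension at least $2$.
\end{lemma}

\begin{proof}
The variety $C_2\sim\PGL_3/\PGL_2$ is the space of smooth plane conics, so $C_2\sim\proj^5$.
Let $a\geq4$ and $Z'=\proj(V_a^{\oplus2})$.
Since $Z'$ dominates $\Gr(2,V_a)$ equivariantly, $\PGL_2$ acts on it almost freely by Lemma \ref{almost free}.
The projection $\proj(V_a^{\oplus a+1})\dashrightarrow Z'$ is a linearized vector bundle of rank $a^2-1\geq2$,
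so $C_a\sim\C^{a^2-1}\times(Z'/\PGL_2)$.
This is rational by Lemma \ref{level two}, applied to the point $[((xy)^{a/2},0)]$ of $Z'=\Gr(1,V_a^{\oplus2})$.
\end{proof}

Let $Z=\Gr(a+1,V_b)$, with universal subbundle $\mathcal{E}$.
A general element of $V_{a,b}=\Hom(V_a^{\vee},V_b)$ is injective,
and recording its image identifies $\proj V_{a,b}$ birationally with $\proj(V_a\otimes\mathcal{E})$.
The first $\PGL_2$ acts only on $V_a$, and the second only on $\mathcal{E}\to Z$.
As $(a+1)(b-a)\geq6$, the action on $Z$ is almost free by Lemma \ref{almost free}.
Trivializing $\mathcal{E}$ by the no-name lemma, we obtain
\begin{equation}\label{eqn: product}
\proj V_{a,b}/\SLSL\sim C_a\times(Z/\PGL_2).
\end{equation}
Lemma \ref{level two}, applied to the subspace $(xy)^{(b-a)/2}V_a\subset V_b$,
shows that $\proj^2\times(Z/\PGL_2)$ is rational.
By Lemma \ref{Ca}, the right side of \eqref{eqn: product} is then rational.
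The proof of Theorem \ref{main} is complete.


\end{document}
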